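\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of the high temperature asymptotics of the free energy of $1+1$-dimensional directed polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nakashima proved that the free energy of the $1+1$-dimensional directed polymer in an i.i.d.\ environment of variance one satisfies $F(\beta)/\beta^4\to-1/6$ as $\beta\to0$. We give a short, self-contained proof that stays on the lattice. By replacing the weights one at a time, we trap $F(\beta)$ between the free energies of two log-gamma polymers, and we compute these from the beta--gamma identity. The proof needs no concentration assumption and gives
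\begin{align*}
F(\beta)=-\frac{\beta^4}{6}+O(|\beta|^5).
\end{align*}
The free energy of the continuum directed polymer, which was an ingredient of the earlier proofs, is obtained as a consequence.
\end{abstract}

\vspace{1em}\noindent{\bf Key words:} Directed polymers, Free energy, Log-gamma polymer, Comparison inequality.

\vspace{1em}
Expectation under a probability measure $P$ is written $P[X]$, and $\mathbb{N}$ is the set of positive integers. The laws $\mathrm{Gamma}(\theta)$ on $(0,\infty)$ and $\mathrm{Beta}(\theta,\theta)$ on $(0,1)$ have densities proportional to $g^{\theta-1}e^{-g}$ and $(u(1-u))^{\theta-1}$, respectively. The digamma function is $\psi=\Gamma'/\Gamma$.

\section{Introduction and main result}

A directed polymer in random environment is a random walk whose law is reweighted by an i.i.d.\ time-space potential at inverse temperature $\beta$. The model goes back to Huse and Henley \cite{HusHen}; see \cite{Com} for a survey. The strength of the disorder is measured by the free energy $F(\beta)\le 0$, the exponential growth rate of the normalized partition function.

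In one space dimension, Comets and Vargas \cite{ComVar} showed that $F(\beta)<0$ for all $\beta\neq0$. The order $\beta^4$ at high temperature was established by Lacoin \cite{Lac}, Watbled \cite{Wat}, and Alexander and Y{\i}ld{\i}r{\i}m \cite{AleYil}. Nakashima \cite{Nak} identified the constant $-\frac16$ for environments that satisfy a convex concentration inequality, and later removed this assumption by a comparison with oriented percolation \cite{Nak2}.

Both of his proofs pass through the stochastic heat equation. They combine the scaling limit of Alberts, Khanin and Quastel \cite{AlbKhaQua} with coarse graining and chaos estimates, and they take the value of the constant from the exact solution of Amir, Corwin and Quastel \cite{AmiCorQua}. Our proof of the asymptotics of $F(\beta)$ uses none of these tools.

\subsection{Model and main result}

We keep the notation of \cite{Nak}. The model has two ingredients.
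\begin{itemize}
\item (Random environment) Under $Q$, the real random variables $\eta(n,x)$, $(n,x)\in\mathbb{N}\times\mathbb{Z}$, are independent copies of a variable $\eta$. We assume that $\lambda(\beta)=\log Q[e^{\beta\eta}]$ is finite for $\beta$ in a neighborhood of $0$, and we write $\sigma^2$ for the variance of $\eta$.
\item (Simple random walk) Under $P_S$, the process $S$ is the symmetric nearest neighbor walk on $\mathbb{Z}$ with $S_0=0$.
\end{itemize}
For small $|\beta|$, the normalized partition function and the free energy are
\begin{align*}
W_{\beta,N}=P_S\left[\prod_{k=1}^N e^{\beta\eta(k,S_k)-\lambda(\beta)}\right],\qquad
F(\beta)=\lim_{N\to\infty}\frac1N Q[\log W_{\beta,N}].
\end{align*}
We recall in Section \ref{sec2} why the limit exists. It is also the almost sure limit of $\frac1N\log W_{\beta,N}$ \cite{ComShiYos,LiuWat}.

\begin{thm}\label{main}
As $\beta\to0$,
\begin{align*}
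F(\beta)=-\frac{\sigma^4\beta^4}{6}+O(|\beta|^5),
\end{align*}
where the implied constant depends only on the law of $\eta$. In particular, if $\sigma=1$, then
\begin{align*}
\lim_{\beta\to0}\frac{F(\beta)}{\beta^4}=-\frac16.
\end{align*}
\end{thm}

This contains the main theorem of \cite{Nak}, where the normalization $\sigma=1$ is used in the form $\lambda''(0)=1$.

In \cite{Nak,Nak2} the limit is also identified with the free energy of the continuum directed polymer. Let $\Z_\gamma(t,x)$ be the mild solution of
\begin{align*}
\partial_t\Z=\frac12\Delta\Z+\gamma\Z\dot{\mathcal W},\qquad \Z(0,\cdot)=\delta_0,
\end{align*}
driven by a time-space white noise $\dot{\mathcal W}$. Write $P_\Z$ for its law and put $\Z_\gamma(t)=\int_{\mathbb R}\Z_\gamma(t,x)\,dx$. The next theorem recovers that identification. It plays no role in the proof of Theorem \ref{main}.

\begin{thm}\label{cont}
For $T\ge4$,
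\begin{align*}
-\frac16-\frac{8}{\sqrt T}\le\frac1T P_\Z\left[\log\Z_{\sqrt2}(T)\right]\le-\frac16.
\end{align*}
\end{thm}

\begin{rem}
The proof draws on the following earlier work.
\begin{enumerate}
\item The log-gamma polymer, its stationary version and the value of its free energy (Lemma \ref{lg}) are due to Sepp\"al\"ainen \cite{Sep}, following the semi-discrete model of O'Connell and Yor \cite{OcoYor}. We prove the part that we need.
\item Replacing variables one at a time is Lindeberg's method. Krishnan and Quastel \cite{KriQua} and Ransford \cite{Ran} used it to compare general polymers with the log-gamma polymer when $\beta$ decays as a power of $N$. Their arguments are the closest to ours.
\item Comparisons of partition functions in the convex order appear in \cite{Ngu,Jun,Lac2}. Lemma \ref{comp} is in the same spirit, but its hypothesis tests only the functions $z\mapsto\log(A+Bz)$.
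\end{enumerate}
In \cite{KriQua,Ran}, moments are matched and the replacement errors are added up. We instead make the variances differ slightly, so that all replacements move $Q[\log W_{\beta,N}]$ in the same direction. There is then no error to add up, and we may let $N\to\infty$ at fixed $\beta$.
\end{rem}

\subsection{Organization of this paper}
\begin{itemize}
\item Section \ref{sec2} states three lemmas and deduces Theorem \ref{main} from them.
\item Section \ref{sec3} proves these lemmas, which completes the proof of Theorem \ref{main}. The classical formulas that it uses are listed in the Appendix.
\item Section \ref{sec4} is a complement and proves Theorem \ref{cont}.
\end{itemize}

\section{Proof of Theorem \ref{main}}\label{sec2}

Call a positive random variable $\zeta$ a \emph{weight} if $Q[\zeta]=1$ and $Q[\zeta^2+\zeta^{-1}]<\infty$. Given independent copies $\zeta_{n,x}$ of a weight $\zeta$, set
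\begin{align*}
W_N(\zeta)=P_S\left[\prod_{k=1}^N\zeta_{k,S_k}\right],\qquad \Phi_N(\zeta)=Q[\log W_N(\zeta)].
\end{align*}
The expectation is finite, because $|\log W_N(\zeta)|$ is at most the sum of $|\log\zeta_{n,x}|$ over the finitely many sites that the walk can visit by time $N$. Also, $\Phi_N(\zeta)\le\log Q[W_N(\zeta)]=0$.

Let $\mathcal F_n$ be generated by the weights up to time $n$. For $n\le N$, the ratio $W_N(\zeta)/W_n(\zeta)$ is a convex combination, with $\mathcal F_n$-measurable coefficients, of copies of $W_{N-n}(\zeta)$ that are independent of $\mathcal F_n$. By concavity of the logarithm,
\begin{align}
Q\left[\left.\log\frac{W_N(\zeta)}{W_n(\zeta)}\,\right|\mathcal F_n\right]\ge\Phi_{N-n}(\zeta).\label{super}
\end{align}
Hence $\Phi_N(\zeta)$ is superadditive in $N$, and
\begin{align}
\Phi(\zeta):=\lim_{N\to\infty}\frac{\Phi_N(\zeta)}{N}=\sup_{N\ge1}\frac{\Phi_N(\zeta)}{N}.\label{sup}
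\end{align}

We compare weights through the following variant of the variance:
\begin{align*}
v_\zeta(p)=Q\left[\frac{(\zeta-1)^2}{1-p+p\zeta}\right],\qquad p\in[0,1].
\end{align*}

\begin{lem}\label{comp}
Let $\zeta$ and $\xi$ be weights with $v_\zeta\le v_\xi$ on $[0,1]$. Then $\Phi_N(\zeta)\ge\Phi_N(\xi)$ for every $N$, and so $\Phi(\zeta)\ge\Phi(\xi)$.
\end{lem}

We apply this to two families of weights:
\begin{align*}
\zeta(\beta)&=e^{\beta\eta-\lambda(\beta)}&&\text{for small }|\beta|,\\
\xi(a)&=a/G,\quad G\sim\mathrm{Gamma}(a+1),&&\text{for }a>1.
\end{align*}
The first is our model, so $F(\beta)=\Phi(\zeta(\beta))$. The second is the log-gamma polymer. In both families, $v$ is almost constant in $p$ when the disorder is weak.

\begin{lem}\label{var}
{\rm (i)} As $\beta\to0$, we have $v_{\zeta(\beta)}(p)=\sigma^2\beta^2+O(|\beta|^3)$ uniformly in $p\in[0,1]$.

\noindent{\rm (ii)} For all $a>1$ and $p\in[0,1]$,
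\begin{align*}
\frac1{a+2}\le v_{\xi(a)}(p)\le\frac1{a-1}.
\end{align*}
\end{lem}

\begin{lem}\label{lg}
For $a>1$, we have $\Phi(\xi(a))=f(a)$, where
\begin{align*}
f(a)=\log\frac a2-\psi\left(\frac{a+1}2\right).
\end{align*}
Moreover, $f(a)=-\dfrac1{6a^2}+O(a^{-3})$ as $a\to\infty$.
\end{lem}

If $\sigma=0$, then $W_{\beta,N}=1$ and Theorem \ref{main} is trivial. So let $\sigma>0$, and let $\beta\ne0$ be small.

\subsection{Proof of limit inferior}\label{secinf}

Define $a=a(\beta)$ by
\begin{align*}
\frac1{a+2}=\sup_{p\in[0,1]}v_{\zeta(\beta)}(p).
\end{align*}
By Lemma \ref{var} (i), $1/a=\sigma^2\beta^2+O(|\beta|^3)$, and in particular $a>1$. By Lemma \ref{var} (ii), $v_{\zeta(\beta)}\le v_{\xi(a)}$. Lemmas \ref{comp} and \ref{lg} give
\begin{align*}
F(\beta)\ge f(a)=-\frac{\sigma^4\beta^4}6+O(|\beta|^5).
\end{align*}

\subsection{Proof of limit superior}

Define $b=b(\beta)>1$ by
\begin{align*}
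\frac1{b-1}=\inf_{p\in[0,1]}v_{\zeta(\beta)}(p).
\end{align*}
Again $1/b=\sigma^2\beta^2+O(|\beta|^3)$, and this time $v_{\xi(b)}\le v_{\zeta(\beta)}$. Therefore
\begin{align*}
F(\beta)\le f(b)=-\frac{\sigma^4\beta^4}6+O(|\beta|^5).
\end{align*}
The two bounds prove Theorem \ref{main}.\qed

\section{Proof of Lemma \ref{comp}, Lemma \ref{var}, and Lemma \ref{lg}}\label{sec3}

\subsection{Proof of Lemma \ref{comp}}

For $z>0$ and $p\in[0,1]$,
\begin{align*}
\frac{d}{dp}\log(1-p+pz)=(z-1)-p\,\frac{(z-1)^2}{1-p+pz}.
\end{align*}
Let $A\ge0$ and $B>0$ be constants. Integrate from $0$ to $B/(A+B)$, put $z=\zeta$, and take expectations. Since $Q[\zeta-1]=0$,
\begin{align*}
Q[\log(A+B\zeta)]=\log(A+B)-\int_0^{B/(A+B)}p\,v_\zeta(p)\,dp.
\end{align*}
The same identity holds for $\xi$, so the hypothesis implies
\begin{align}
Q[\log(A+B\zeta)]\ge Q[\log(A+B\xi)].\label{onesite}
\end{align}

Take the fields $(\zeta_{n,x})$ and $(\xi_{n,x})$ independent of each other. Go through the finitely many sites that the walk can visit by time $N$, and replace $\zeta_{n,x}$ by $\xi_{n,x}$ at each in turn. All the intermediate partition functions have integrable logarithms, for the same reason as $W_N(\zeta)$.

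A path visits a time-space site at most once. So, as a function of the weight $z$ at the site being replaced, the partition function is $A+Bz$, where $A\ge0$ and $B>0$ depend only on the weights at the other sites. Conditioning on those weights and using \eqref{onesite}, we see that no replacement increases the expected logarithm. Its initial value is $\Phi_N(\zeta)$ and its final value is $\Phi_N(\xi)$.\qed

\subsection{Proof of Lemma \ref{var}}

(i) Let $Y=\beta\eta-\lambda(\beta)$, so that $\zeta(\beta)=e^Y$. Both $(e^Y-1)/Y$ (read as $1$ when $Y=0$) and $1-p+pe^Y$ lie between $e^{-|Y|}$ and $e^{|Y|}$. Hence
\begin{align*}
\left|\frac{(e^Y-1)^2}{1-p+pe^Y}-Y^2\right|\le Y^2\left(e^{3|Y|}-1\right)\le3|Y|^3e^{3|Y|}.
\end{align*}
Since $\lambda(\beta)=\beta Q[\eta]+O(\beta^2)$, we have $Q[Y^2]=\sigma^2\beta^2+O(\beta^4)$, and $|Y|\le|\beta|(|\eta|+C)$ for some constant $C$. As $|\eta|$ has a finite exponential moment, $Q[|Y|^3e^{3|Y|}]=O(|\beta|^3)$. This proves (i).

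\medskip
(ii) Write $\xi=\xi(a)$ and $m_j=Q[(\xi-1)^2\xi^{-j}]$. By \eqref{mom},
\begin{align*}
Q[\xi^2]=\frac a{a-1},\quad Q[\xi]=1,\quad Q[\xi^{-1}]=\frac{a+1}a,\quad Q[\xi^{-2}]=\frac{(a+1)(a+2)}{a^2},
\end{align*}
and therefore
\begin{align*}
m_0=\frac1{a-1},\qquad m_1=\frac1a,\qquad m_2=\frac{a+2}{a^2}.
\end{align*}
By convexity, $(1-p+p\xi)^{-1}\le1-p+p\xi^{-1}$. Thus $v_\xi(p)\le(1-p)m_0+pm_1\le m_0$, which is the upper bound. By the Cauchy--Schwarz inequality,
\begin{align*}
m_1^2\le v_\xi(p)\,Q\left[\frac{(\xi-1)^2(1-p+p\xi)}{\xi^2}\right]=v_\xi(p)\big((1-p)m_2+pm_1\big)\le v_\xi(p)\,m_2.
\end{align*}
Thus $v_\xi(p)\ge m_1^2/m_2=1/(a+2)$.\qed

\subsection{Proof of Lemma \ref{lg}}\label{seclg}

We give the polymer a random terminal condition that makes it stationary, as in \cite{Sep}. The expected logarithm of the partition function can then be computed exactly, and the terminal condition changes it by only $O(\sqrt N)$.

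Fix $a>1$ and an odd $N$, and put $\theta=(a+1)/2$. Let $\xi_{n,x}=a/G_{n,x}$, where the $G_{n,x}$, $n\ge0$, $x\in\mathbb Z$, are i.i.d.\ $\mathrm{Gamma}(2\theta)$. Independently of these, let $U(x)$, $x$ odd, be i.i.d.\ $\mathrm{Beta}(\theta,\theta)$. Define a two-sided random walk $R$ indexed by $2\mathbb Z$ by
\begin{align*}
R(0)=0,\qquad R(x+1)-R(x-1)=\log\frac{U(x)}{1-U(x)}.
\end{align*}
By \eqref{bg} and \eqref{mom}, its steps have mean $0$ and variance $2\psi'(\theta)$.

Define $V_n(x)$, for $x\in n+2\mathbb Z$, backwards in time by $V_{N+1}(x)=e^{R(x)}$ and
\begin{align}
V_n(x)=\frac{a}{G_{n,x}}\cdot\frac{V_{n+1}(x-1)+V_{n+1}(x+1)}2,\qquad 0\le n\le N.\label{rec}
\end{align}
Iterating \eqref{rec} gives
\begin{align}
V_0(0)=\xi_{0,0}\widehat W_N,\qquad\text{where}\quad\widehat W_N=P_S\left[e^{R(S_{N+1})}\prod_{k=1}^N\xi_{k,S_k}\right].\label{hatW}
\end{align}

We claim that for each $n\in\{0,\dots,N+1\}$ the ratios
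\begin{align*}
U_n(y)=\frac{V_n(y+1)}{V_n(y-1)+V_n(y+1)},\qquad y\in n+1+2\mathbb Z,
\end{align*}
are i.i.d.\ $\mathrm{Beta}(\theta,\theta)$. This holds for $n=N+1$, since $U_{N+1}=U$. Suppose that it holds for $n+1$. The family $U_{n+1}$ is a function of $U$ and of the $G_{m,x}$ with $m>n$, so it is independent of $(G_{n,x})_x$. By \eqref{bg}, the variables
\begin{align*}
G^+_{n,x}=G_{n,x}U_{n+1}(x),\qquad G^-_{n,x}=G_{n,x}\big(1-U_{n+1}(x)\big),\qquad x\in n+2\mathbb Z,
\end{align*}
are all independent with law $\mathrm{Gamma}(\theta)$. In terms of them, \eqref{rec} reads
\begin{align}
V_n(x)=\frac{a}{2G^+_{n,x}}\,V_{n+1}(x+1)=\frac{a}{2G^-_{n,x}}\,V_{n+1}(x-1).\label{ratio}
\end{align}
Use the first expression at $x=y-1$ and the second at $x=y+1$. The common factor $V_{n+1}(y)$ cancels, and
\begin{align*}
U_n(y)=\frac{G^+_{n,y-1}}{G^+_{n,y-1}+G^-_{n,y+1}}.
\end{align*}
Different values of $y$ involve disjoint pairs of gamma variables, so \eqref{bg} gives the claim for $n$.

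In particular, $G^+_{n,n}\sim\mathrm{Gamma}(\theta)$ for each $0\le n\le N$. Following \eqref{ratio} along the line $x=n$, we find
\begin{align*}
\log V_0(0)=R(N+1)+\sum_{n=0}^N\log\frac a{2G^+_{n,n}}.
\end{align*}
By \eqref{mom}, each term of the sum has mean $\log\frac a2-\psi(\theta)=f(a)$. Together with \eqref{hatW}, this gives
\begin{align}
Q[\log\xi(a)]+Q[\log\widehat W_N]=(N+1)f(a).\label{exact}
\end{align}

It remains to remove the terminal condition. Since $|S_{N+1}|\le N+1$,
\begin{align*}
\left|\log\widehat W_N-\log W_N(\xi(a))\right|\le\max_{x\in2\mathbb Z,\ |x|\le N+1}|R(x)|.
\end{align*}
By Doob's $L^2$ inequality, the right side has expectation at most $C_a\sqrt N$, with $C_a$ depending only on $a$. Dividing \eqref{exact} by $N$ and letting $N\to\infty$ through odd integers, we get $\Phi(\xi(a))=f(a)$.

Finally, $a/2=\theta-\frac12$, so \eqref{stir} gives
\begin{align*}
f(a)&=\log\left(1-\frac1{2\theta}\right)+\frac1{2\theta}+\frac1{12\theta^2}+O(\theta^{-4})\\
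&=-\frac1{24\theta^2}+O(\theta^{-3})=-\frac1{6a^2}+O(a^{-3}).
\end{align*}
This proves Lemma \ref{lg}, and the proof of Theorem \ref{main} is complete.\qed

\section{Continuum directed polymers}\label{sec4}

\subsection{Two estimates at finite length}

For Theorem \ref{cont} we quote two results. The first is the scaling limit of \cite{AlbKhaQua}. If $\eta$ has mean $0$ and variance $1$, then for each $T>0$,
\begin{align}
W_{(T/N)^{1/4},N}\longrightarrow\Z_{\sqrt2\,T^{1/4}}(1)\stackrel{d}{=}\Z_{\sqrt2}(T)\quad\text{in distribution as }N\to\infty.\label{akq}
\end{align}
The equality in law is Brownian scaling \cite{AlbKhaQua2}.

The second is Kingman's inequality \cite{Kin}. If a random walk starts at $0$ and has i.i.d.\ steps with mean $-c<0$ and variance $s^2<\infty$, then its supremum has expectation at most $s^2/(2c)$.

To take expectations of logarithms in \eqref{akq}, we need a lower bound on $\Phi_N$ for $N$ of order $\beta^{-4}$, and uniform integrability.

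\begin{lem}\label{finite}
For $a>1$, odd $N$ and $\eps\in(0,1)$,
\begin{align*}
(1-\eps)\,\Phi_N(\xi(a))\ge(N+1)\left(f(a)-\frac{\eps}{2a^2}\right)-\frac3\eps.
\end{align*}
\end{lem}

\begin{proof}
We use the notation of Section \ref{seclg}. Let $M=\sup_{x\in2\mathbb Z}(R(x)-\eps|x|/a)$. By \eqref{tri}, the steps of $R$ have variance at most $4/a$. Kingman's inequality with $c=2\eps/a$, applied on each side of the origin, gives $Q[M]\le2/\eps$. By H\"older's inequality,
\begin{align*}
\widehat W_N\le e^M\,W_N(\xi(a))^{1-\eps}J^\eps,\qquad\text{where}\quad J=P_S\left[e^{|S_{N+1}|/a}\prod_{k=1}^N\xi_{k,S_k}\right].
\end{align*}
We have $Q[J]\le2\cosh(1/a)^{N+1}\le2e^{(N+1)/(2a^2)}$. Since $Q[\log\xi(a)]\le0$ and $Q[\log J]\le\log Q[J]$, it follows from \eqref{exact} that
\begin{align*}
(N+1)f(a)\le Q[\log\widehat W_N]\le\frac2\eps+(1-\eps)\Phi_N(\xi(a))+\eps\log2+\frac{\eps(N+1)}{2a^2}.
\end{align*}
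The lemma follows because $\eps\log2\le1/\eps$.
\end{proof}

\begin{lem}\label{ui}
Let $\zeta$ be a weight with $|\zeta-1|\le\frac12$, and let $K=-\Phi_N(\zeta)$. Then
\begin{align*}
Q\left[(\log W_N(\zeta))^2\right]\le8K+4K^2.
\end{align*}
\end{lem}

\begin{proof}
We write $\log W_N(\zeta)$ as a martingale minus an increasing process, in the manner of \cite{CarHu,ComShiYos}. Put $X_n=W_n(\zeta)/W_{n-1}(\zeta)-1$ and $D_n=X_n-\log(1+X_n)$, so that
\begin{align*}
\log W_N(\zeta)=\sum_{n=1}^NX_n-\sum_{n=1}^ND_n.
\end{align*}
Each $X_n$ is a convex combination of the variables $\zeta_{n,x}-1$ with $\mathcal F_{n-1}$-measurable coefficients. Hence the $X_n$ are martingale differences with $|X_n|\le\frac12$, and $X_n^2/3\le D_n\le1$. It follows that $\Phi_n(\zeta)$ is nonincreasing in $n$, that $\sum_{n\le N}Q[D_n]=K$, and that $Q[(\sum_{n\le N}X_n)^2]\le3K$.

By \eqref{super}, $Q[\sum_{n<m\le N}D_m\,|\,\mathcal F_n]\le-\Phi_{N-n}(\zeta)\le K$. Therefore
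\begin{align*}
Q\left[\Big(\sum_{n\le N}D_n\Big)^2\right]=\sum_{n\le N}Q[D_n^2]+2\sum_{n\le N}Q\left[D_n\sum_{n<m\le N}D_m\right]\le K+2K^2.
\end{align*}
We conclude with the inequality $(x-y)^2\le2x^2+2y^2$.
\end{proof}

\subsection{Proof of Theorem \ref{cont}}

Let $\eta$ be uniform on $\{-1,1\}$, so that $\zeta(\beta)=1+\eta\tanh\beta$. Fix $T\ge4$, put $\beta=(T/N)^{1/4}$, and let $N\to\infty$ through odd integers. By \eqref{sup} and Theorem \ref{main},
\begin{align*}
\varlimsup_{N\to\infty}\Phi_N(\zeta(\beta))\le\lim_{N\to\infty}NF(\beta)=-\frac T6.
\end{align*}
Let $a=a(\beta)$ be as in Section \ref{secinf}. Then $(N+1)/a^2\to T$, and $\Phi_N(\zeta(\beta))\ge\Phi_N(\xi(a))$ by Lemma \ref{comp}. Lemma \ref{finite} with $\eps=T^{-1/2}\le\frac12$ gives
\begin{align*}
\varliminf_{N\to\infty}\Phi_N(\zeta(\beta))\ge-\frac1{1-\eps}\left(\frac T6+\frac{\eps T}2+\frac3\eps\right)\ge-\frac T6-8\sqrt T.
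\end{align*}
In particular, $\Phi_N(\zeta(\beta))$ stays bounded, and Lemma \ref{ui} shows that $\log W_{\beta,N}$ is bounded in $L^2$. Hence the limit in \eqref{akq} is almost surely positive, and $\Phi_N(\zeta(\beta))\to P_\Z[\log\Z_{\sqrt2}(T)]$ by uniform integrability. The two bounds above now give Theorem \ref{cont}.\qed

\appendix
\section{Some formulas for gamma distributions}

If $G\sim\mathrm{Gamma}(\theta)$ and $s>-\theta$, then
\begin{align}
Q[G^s]=\frac{\Gamma(\theta+s)}{\Gamma(\theta)},\qquad Q[\log G]=\psi(\theta),\qquad\mathrm{Var}(\log G)=\psi'(\theta).\label{mom}
\end{align}
The last two formulas follow from the first by differentiating at $s=0$.

The beta--gamma identity states that, for random variables $G>0$ and $U\in(0,1)$,
\begin{align}
\begin{split}
&(G,U)\sim\mathrm{Gamma}(2\theta)\otimes\mathrm{Beta}(\theta,\theta)\\
&\qquad\Longleftrightarrow\quad\big(GU,\,G(1-U)\big)\sim\mathrm{Gamma}(\theta)\otimes\mathrm{Gamma}(\theta).
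\end{split}\label{bg}
\end{align}
Indeed, the substitution $x=gu$, $y=g(1-u)$ gives
\begin{align*}
(xy)^{\theta-1}e^{-x-y}\,dx\,dy=g^{2\theta-1}e^{-g}\,(u(1-u))^{\theta-1}\,dg\,du.
\end{align*}

Stirling's series for the digamma function \cite[6.3.18]{AbrSte} begins
\begin{align}
\psi(\theta)=\log\theta-\frac1{2\theta}-\frac1{12\theta^2}+O(\theta^{-4}),\qquad\theta\to\infty.\label{stir}
\end{align}
In Section \ref{sec4} we also use that, for $\theta>\frac12$,
\begin{align}
\psi'(\theta)=\sum_{k\ge0}\frac1{(\theta+k)^2}\le\sum_{k\ge0}\frac1{(\theta+k-\frac12)(\theta+k+\frac12)}=\frac1{\theta-\frac12}.\label{tri}
\end{align}

\end{document}
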